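\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[Resonances on products of non-homogeneous spaces]{Resonances for the Laplacian on Products\\ of Non-Homogeneous Spaces: a K\"unneth Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathsf X}
\newcommand{\bE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{\textsf{Theorem}}
\newtheorem{pro}[thm]{\textsf{Proposition}}
\newtheorem{cor}[thm]{\textsf{Corollary}}
\newtheorem{lem}[thm]{\textsf{Lemma}}
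\theoremstyle{definition}
\newtheorem{rem}{\textsf{Remark}}

\begin{document}

\begin{abstract}
Let $M=M_1\times\dots\times M_n$, where the resolvent of the Laplacian of each factor extends meromorphically to the Riemann surface of finitely many square roots. The factors need not have any symmetry. We continue the resolvent of $M$ to all of its sheets and determine exactly where it is singular, and to which order: the singular points of the factors add, and so do their orders. This determines all resonances. For factors with one threshold and residues of finite rank, the resonant states satisfy a K\"unneth formula. It holds without exception if $n=2$ or if the poles of the factors are simple, and can otherwise fail only at thresholds. Hilgert, Pasquale and Przebinda treated the case of two rank-one symmetric spaces. Our results apply to Zariski dense convex cocompact locally symmetric spaces of any rank without octonionic factors. They also show that the resonances of a generic product of two hyperbolic cylinders are dense in $\C$.
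\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The resolvent of the Laplacian continues meromorphically through the spectrum on many manifolds whose geometry at infinity has rank one. This is so for even asymptotically hyperbolic manifolds (\cite{MM87,Gui05}), for geometrically finite hyperbolic manifolds (\cite{GM12}) and for convex cocompact quotients of the classical rank-one symmetric spaces (\cite{BO12}). The poles of the continuation are the \textit{resonances}. One wants to know whether there are any, where they lie, how many there are, and what their residues are.

In higher rank, a continuation to part of the non-physical region was obtained for symmetric spaces in \cite{MV05,Str05}. Hilgert, Pasquale and Przebinda then found the resonances of several symmetric spaces of rank two (\cite{HPP17a,HPP17b,HPP16}). For a product $\X_1\times\X_2$ of two rank-one symmetric spaces they prove the following in \cite{HPP17a}. There are no resonances if one factor is a real hyperbolic space of odd dimension. Otherwise the resonances are, in the energy variable, the sums of a resonance of $\X_1$ and a resonance of $\X_2$, and the residue operators have as ranges direct sums of tensor products of finite-dimensional representations. Their proof uses the explicit Plancherel density, whose poles are simple and lie on one line, and contour integration over the unit circle of a two-dimensional Cartan subspace.

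The purpose of this paper is to prove such a theorem for any number of factors and without symmetry. We make no assumption on the position or the order of the poles of the factors, nor on the growth of their resolvents. The continuation is carried out along all paths.

Let us describe the setting. For $1\le j\le n$, let $H_j$ be a self-adjoint differential operator on $M_j$ which is bounded below. We assume that $R_j(u)=(H_j-u)^{-1}$ extends meromorphically to the Riemann surface of the functions $\sqrt{u-c}$, where $c$ runs through a finite set $T_j\subset\R$ of \textit{thresholds}. Put
\[
H=H_1+\dots+H_n,\qquad R(u)=(H-u)^{-1}\qquad\text{on } M=M_1\times\dots\times M_n .
\]
For the shifted scalar Laplacians mentioned above, $T_j=\{0\}$ and $u=z^2$ in the notation of \cite{HPP17a}. Laplacians on differential forms have several thresholds.

Theorem \ref{thm:cont} provides the continuation. In every bounded convex domain containing the bottom of the spectrum, $R$ continues along all paths which avoid a finite set. At any point $w$, each branch has a convergent expansion in powers of $(w-u)^{1/2}$, possibly with a logarithm. We give the term $(w-u)^{-d-1}$ the degree $d$, and let the \textit{order} $\delta(w)$ be the supremum of the degrees of the singular terms of all branches at $w$. Thus $\delta(w)=-\infty$ if all branches are holomorphic at $w$, and a simple pole has degree $0$. The resonances are the points with $\delta(w)\ge0$. Define $\delta_j$ in the same way for $R_j$. Our main result, Theorem \ref{thm:order}, is the identity
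\begin{equation}\label{eq:main}
\delta(w)=\sup\big\{\delta_1(E_1)+\dots+\delta_n(E_n);\ E_1+\dots+E_n=w\big\}\qquad(w\in\C).
\end{equation}
In particular, every sum of resonances of the factors is a resonance of the product on some sheet, whatever coincidences occur among these sums. If $\delta_j\le0$ everywhere for all $j$, there are no other resonances.

Let $V(w)$ be the space spanned by the ranges of the residue operators at $w$ on all sheets, and define $V_j(E)$ likewise. For factors with one threshold and residues of finite rank, Theorem \ref{thm:res} gives the K\"unneth formula
\begin{equation}\label{eq:kunneth}
V(w)=\bigoplus_{E_1+\dots+E_n=w}V_1(E_1)\otimes\dots\otimes V_n(E_n)
\end{equation}
if $n=2$, and for all $n$ if the poles of the factors are simple. In general, a summand can be incorrect only when two of the $E_j$ are thresholds and a third one is a multiple pole. This exception does occur; see Remark \ref{rem:exception}.

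Some features of the symmetric case do not persist. The resonances can be dense in $\C$, already for quotients of a product of two hyperbolic planes by $\Z^2$ (Corollary \ref{cor:dense}). They can nevertheless be counted. Those which are reached by paths in the disc $|u|<r^2$ have total multiplicity of exact order $r^{\dim M}$ on products of convex cocompact surfaces (Corollary \ref{cor:count}). Also, a factor isometric to an odd-dimensional hyperbolic space no longer excludes resonances. Finally, by a theorem of Kleiner and Leeb \cite{KL06}, Zariski dense convex cocompact locally symmetric spaces of any rank are finitely covered by products. Our results therefore apply to them, if there is no octonionic factor (Corollary \ref{cor:cc}).

The closest earlier work on non-homogeneous products is that of Mazzeo and Vasy \cite[\S\S 2, 4]{MV02}. They write $R$ as a contour integral of $R_1\otimes R_2$ and deduce a meromorphic continuation for two conformally compact factors. As noted in \cite{HPP17a}, they do not decide whether resonances exist. Our method comes from \'Ecalle's theory of resurgent functions (\cite{Ec81,CNP93,Sau14}; see \cite{KS25} for a version for perverse sheaves). The Stokes operators, their multiplicativity under convolution and the Leibniz rule for their logarithms are due to \'Ecalle. We prove the form of these facts that we use. What we add is the finiteness of the singular set in each bounded domain, the absence of cancellation in \eqref{eq:main}, and the determination of the resonant states. We do not treat factors with infinitely many thresholds, or irreducible symmetric spaces of higher rank.

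Section \ref{sec:prelim} fixes the notation. In section \ref{sec:conv} we construct model functions with one singular point and one cut, and in section \ref{sec:stokes} we compute how they change when the cut is turned. In section \ref{sec:cont} we continue the resolvent by keeping all cuts pointed away from the moving variable, and we prove \eqref{eq:main}. Section \ref{sec:res} deals with the residue operators and section \ref{sec:ex} with examples.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}
Functions on a manifold may be sections of a Hermitian vector bundle. We regard resolvents as continuous maps $C_c^\infty\to\mathcal D'$ and identify such maps with their Schwartz kernels. Holomorphy and tensor products refer to these kernels. We write $\Ran A=A(C_c^\infty)$.

For $w\in\C$, $\theta,\varphi\in\R$ and $0<\eps<\pi/4$, set
\[
L(w,\theta)=\{w+xe^{i\theta};\ x\ge0\},\qquad Q(\varphi,\eps)=\{xe^{i\theta};\ x\ge0,\ |\theta-\varphi|\le\eps\}.
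\]
The left and right sides of a ray are those seen from its initial point.

\subsection{Branches and symbols}
For $d\in\frac12\Z$ define
\[
b_d(\xi)=\Gamma(d+1)\,\xi^{-d-1}\quad(d\notin\Z_{<0}),\qquad
b_{-k-1}(\xi)=-\frac{(-\xi)^k}{k!}\log\xi\quad(k\in\Z_{\ge0}).
\]
Modulo polynomials in $\xi$,
\begin{equation}\label{eq:b}
-b_d'=b_{d+1},\qquad \xi\, b_d=d\,b_{d-1}.
\end{equation}
Let $F$ be holomorphic in a small sector with vertex $w$, on which a determination of $\arg(w-u)$ has been chosen. We say that $F$ has the \textit{symbol} $h=\sum_d h_dt^d$ at $w$ if
\[
F(u)=\sum_{d\in\frac12\Z}h_d\,b_d(w-u)+(\text{a function holomorphic near }w),
\]
where $h_d=0$ for large $d$ and the series converges for small $|w-u|\neq0$. The symbol is a formal series in $t^{-1/2}$, and it is unique. Its degree $\deg h$ is the largest $d$ with $h_d\ne0$, and $\deg0=-\infty$. Changing the determination by $2\pi$ replaces $h$ by $\tau h$, where $\tau$ is the substitution $t^{1/2}\mapsto-t^{1/2}$.

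On a disc centered at $w$ and slit along $L(w,\theta)$ we always use the determination with $|\arg(w-u)-\theta|<\pi$. By the reflection formula for $\Gamma$, the jump of $F$ across the slit is
\begin{equation}\label{eq:jump}
F_{\rm left}(s)-F_{\rm right}(s)=2\pi i\,m_h^\theta(s),\qquad
m_h^\theta(s)=\sum_d h_d\,\frac{(s-w)^{-d-1}}{\Gamma(-d)},
\end{equation}
where $\arg(s-w)=\theta$.

A \textit{branch at $w$} of a resolvent is its analytic continuation along a path which ends with a segment leading to $w$, the endpoint excluded. Suppose that all branches have symbols. The \textit{order} $\delta(w)$ is the supremum of the degrees of the symbols at $w$. We call $w$ a \textit{resonance} if $\delta(w)\ge0$, that is, if some branch is not $o(|u-w|^{-1})$. In the absence of logarithms, this means that the differential $R(u)\,du$ has a pole above $w$. The coefficient $h_0$ of $(w-u)^{-1}$ is the \textit{residue operator} of the branch. The space $V(w)$ of \textit{resonant states} is the sum of the ranges of all residue operators at $w$.

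\subsection{The factors}
Let $H_j$ be a self-adjoint operator on $L^2(M_j)$ which extends a differential operator on $C_c^\infty(M_j)$, and suppose that the bottom $e_j$ of its spectrum is finite. We call $H_j$ \textit{admissible} if there is a finite set $T_j\subset\R$ such that $R_j(u)=(H_j-u)^{-1}$ extends meromorphically to the Riemann surface of the functions $\sqrt{u-c}$, $c\in T_j$.

\begin{rem}\label{rem:examples}
The Laplacian of a closed manifold is admissible with $T_j=\emptyset$. The scalar Laplacian is admissible, with one threshold and residue operators of finite rank, on rank-one symmetric spaces \cite{HP09}, even asymptotically hyperbolic manifolds \cite{MM87,Gui05} and geometrically finite real hyperbolic manifolds \cite{GM12}. It is admissible with one threshold on convex cocompact quotients of real, complex and quaternionic hyperbolic spaces \cite[\S6]{BO12}. The Laplacian on forms of an even asymptotically hyperbolic manifold is admissible by \cite{Va17}.
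\end{rem}

From now on $H_1,\dots,H_n$ are admissible. Let $\Sigma_j$ consist of $T_j$, the point $e_j$ and the projections to $\C$ of the poles of $R_j$. It is closed and discrete, since the Riemann surface has finitely many sheets. Let $\cV_j(E)$ be the linear span of the symbols at $E$ of all branches of $R_j$, for all determinations. This space is finite dimensional and stable under $\tau$. It is zero unless $E\in\Sigma_j$. Its elements contain no negative integer powers of $t$, and they are polynomials if $E\notin T_j$. The orders and the resonant states of $H_j$ are denoted by $\delta_j(E)$ and $V_j(E)$.

\begin{lem}\label{lem:eigen}
If $h\in\cV_j(E)$, then $(H_j-E)h_d=h_d(H_j-E)=-(d+1)h_{d+1}$ for all $d$. Hence each $h_d$ is annihilated by a power of $H_j-E$, and $h_0\ne0$ if $h$ is a nonzero polynomial.
\end{lem}

\begin{proof}
Every branch $F$ satisfies $(H_j-u)F(u)=F(u)(H_j-u)=\mathrm{id}$. Write $H_j-u=(H_j-E)+(E-u)$ and take symbols, using \eqref{eq:b}.
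\end{proof}

For real $E$, let $v^0_{j,E}\in\cV_j(E)$ be the symbol at $E$ of the resolvent $R_j$ on the upper half-plane, with $-\pi<\arg(E-u)<0$. It vanishes for $E<e_j$. For non-real $E$ put $v^0_{j,E}=0$. We write $v_j^0$ for the formal sum $\sum_Ev^0_{j,E}$.

\section{Direct products: convolution along parallel rays}\label{sec:conv}

Let $H=H_1+\dots+H_n$ on $L^2(M)=L^2(M_1)\otimes\dots\otimes L^2(M_n)$, where $H_j$ acts on the $j$-th factor. The bottom of its spectrum is $e=e_1+\dots+e_n$. The \textit{weight} of $\bE=(E_1,\dots,E_n)\in\C^n$ is $E_1+\dots+E_n$. Put
\[
\cV(\bE)=\cV_1(E_1)\otimes\dots\otimes\cV_n(E_n),\qquad \cV=\bigoplus_\bE\cV(\bE).
\]
For $v\in\cV$ we denote by $v_\bE$ its component in $\cV(\bE)$, and by $v_w$ the sum of its components of weight $w$. A subspace is \textit{graded} if it contains the $v_w$ for each of its elements $v$. The involution $\tau$ acts on all factors simultaneously. The formal sum $v^0=v_1^0\otimes\dots\otimes v_n^0$ has finitely many terms with weight in a given bounded set. Multiplication of formal series defines a linear map $v\mapsto[v]$ on $\cV$:
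\[
[h_1\otimes\dots\otimes h_n]=\sum_{d_1,\dots,d_n}h_{1,d_1}\otimes\dots\otimes h_{n,d_n}\;t^{d_1+\dots+d_n}.
\]

Fix a bounded convex open set $D\subset\C$ containing $e$, and a number $\rho>\diam D$. Until the end of subsection \ref{sub:walls} we assume that
\begin{equation}\label{eq:boundary}
\partial D\cap(\Sigma_1+\dots+\Sigma_n)=\emptyset .
\end{equation}
For functions on an open subset of $D$, we write $f\equiv g$ if $f-g$ is the restriction of a function holomorphic on all of $D$.

\subsection{Convolution}
For a compact convex set $K\subset\C$, let $\cO_0(K)$ be the space of operator-valued holomorphic functions on $\C\setminus K$ which vanish at infinity. For $f_j\in\cO_0(K_j)$ define $f_1*\dots*f_n\in\cO_0(K_1+\dots+K_n)$ by
\[
(f_1*\dots*f_n)(u)=\frac1{(2\pi i)^n}\oint\!\cdots\!\oint
\frac{f_1(s_1)\otimes\dots\otimes f_n(s_n)}{s_1+\dots+s_n-u}\,ds_1\cdots ds_n,
\]
where $s_j$ runs clockwise around $K_j$, sufficiently close to it. This product is multilinear and compatible with enlarging the $K_j$. If $f_j(u)=\langle\mu_j,(s-u)^{-1}\rangle$ is the Cauchy transform of a distribution $\mu_j$ supported in $K_j$, then $f_1*\dots*f_n$ is the Cauchy transform of $\mu_1*\dots*\mu_n$, by Cauchy's formula.

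Let $U(E,\varphi)$ be the half-plane $\{u;\ \Re(e^{-i\varphi}(u-E))<\rho\}$.

\begin{lem}\label{lem:far}
Let $\bE$ have weight $w\in D$, and put $Q=Q(\varphi,\eps)$ and $U_j=U(E_j,\varphi)$. Let $f_j,g_j\in\cO_0(K_j)$, where $K_j\subset E_j+Q$. Suppose that each $f_j-g_j$ extends holomorphically from $U_j\setminus(E_j+Q)$ to $U_j$. Then
\[
f_1*\dots*f_n\equiv g_1*\dots*g_n\quad\text{on }D\setminus(w+Q).
\]
\end{lem}

\begin{proof}
Enlarge $K_j$ so that it contains $U_j\cap(E_j+Q)$. Then $f_j-g_j$ extends to an element of $\cO_0(K_j\setminus U_j)$. The difference of the two products is a sum of $n$ products, each with one such factor. Each of them is holomorphic on $U(w,\varphi)$, which contains $D$.
\end{proof}

\subsection{The model functions}
Call $\theta\in\R$ \textit{generic} if no line with direction $e^{i\theta}$ contains two points of the same $\Sigma_j$. This excludes countably many angles. For $\kappa>0$, let $Y_\kappa$ be the density $s^{\kappa-1}ds/\Gamma(\kappa)$ on $L(0,\theta)$, with $\arg s=\theta$. We regard it as a distribution on the line $e^{i\theta}\R$, and define $Y_\kappa$ for $\kappa\le0$ by $Y_{\kappa-1}=dY_\kappa/ds$. By Euler's beta integral, $Y_\kappa*Y_{\kappa'}=Y_{\kappa+\kappa'}$.

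Let $h\in\cV_j(E)$ and let $\theta$ be generic. By \eqref{eq:jump}, $m_h^\theta$ is a linear combination of branches of $R_j$, so it continues analytically along $L(E,\theta)\setminus\{E\}$. Let $\mu_h^\theta$ be the distribution supported on the segment $[E,E+2\rho e^{i\theta}]$ which equals $\sum_dh_dY_{-d}(s-E)$ near $E$ and $m_h^\theta(s)\,ds$ on the rest of the segment. Let $f_h^\theta$ be its Cauchy transform. For $v=h_1\otimes\dots\otimes h_n\in\cV(\bE)$ put
\[
\Psi_v^\theta=f_{h_1}^\theta*\dots*f_{h_n}^\theta,
\]
and extend this definition linearly to $\cV$. Notice that $\Psi_v^{\theta+2\pi}=\Psi_{\tau v}^\theta$.

\begin{lem}\label{lem:symbol}
If $v$ has weight $w$, then $\Psi_v^\theta$ is holomorphic on $\C\setminus L(w,\theta)$ and has the symbol $[v]$ at $w$. Likewise, $f_h^\theta$ has the symbol $h$ at $E$.
\end{lem}

\begin{proof}
We may suppose that $v=h_1\otimes\dots\otimes h_n$ and, after translations, that all $E_j$ are $0$. The convolution of the $\mu_{h_j}^\theta$ is supported in $L(0,\theta)$. Its germ at $0$ depends only on the germs of the factors, and it determines the Cauchy transform up to a function holomorphic near $0$. Differentiating the germ of $\mu_{h_j}^\theta$ replaces $h_j$ by $th_j$. It also differentiates the Cauchy transform of the convolution, which multiplies a symbol by $t$, by \eqref{eq:b}. Passing to primitives of the germs, we may therefore assume that $\deg h_j\le-\frac12$ for all $j$.

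Each density is then $s^{-1/2}$ times a holomorphic function of $s^{1/2}$. Their convolution is an integral over the standard simplex, so it is $s^{n/2-1}$ times a holomorphic function of $s^{1/2}$. Termwise integration identifies it with $m_{[v]}^\theta$. Since $\Gamma(d+1)\Gamma(-d)=\pm\pi$ for $d\in\frac12+\Z$, the series $B(u)=\sum_d[v]_d\,b_d(-u)$ converges as well. It is $O(|u|^{-1/2})$ and has the jump $2\pi i\,m^\theta_{[v]}$. Cauchy's formula for $B$ on a small slit disc now shows that $\Psi_v^\theta-B$ is holomorphic near $0$. The last assertion is the case $n=1$.
\end{proof}

\begin{lem}\label{lem:cuts}
Let $U$ be an open half-plane and let $L(E^k,\theta)$ be finitely many disjoint rays with $E^k\in U$. Let $f$ and $g$ be holomorphic on their complement in $U$. Suppose that both functions continue analytically, from either side, across all points of the rays in $U$ other than the $E^k$. If $f$ and $g$ have the same symbol at each $E^k$, then $f-g$ extends holomorphically to $U$.
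\end{lem}

\begin{proof}
The difference is holomorphic near $E^k$. Its jump across the ray is analytic and vanishes near $E^k$, so it vanishes identically.
\end{proof}

\section{Contour deformation and Stokes operators}\label{sec:stokes}

\subsection{The Stokes operators}
Let $\varphi\in\R$ and $h\in\cV_j(E)$. Let $E^1,E^2,\dots$ be the points of $\Sigma_j\setminus\{E\}$ on $L(E,\varphi)$. Continue $-2\pi i\,m_h^\varphi$ along this ray, passing to the right of each of these points. Let $h^k\in\cV_j(E^k)$ be its symbol at $E^k$, with $\arg(E^k-u)=\varphi$ on arrival. Define
\[
S_j^\varphi h=h+h^1+h^2+\cdots,\qquad S^\varphi=S_1^\varphi\otimes\dots\otimes S_n^\varphi .
\]
These formal sums have finitely many terms with weight in a bounded set. If $E\notin T_j$, then $m_h^\varphi=0$ and $S_j^\varphi h=h$.

The operator $S_j^\varphi-1$ moves weights strictly in the direction $\varphi$. Hence $\log S_j^\varphi$ is defined by its power series. For $\omega=(a,\varphi)$ with $a>0$, let
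\[
N_j^\omega:\cV_j(E)\to\cV_j(E+ae^{i\varphi})
\]
be its homogeneous component. This is \'Ecalle's alien derivation. It vanishes on $\cV_j(E)$ unless $E\in T_j$, so it is nilpotent. Operators on different tensor factors commute. Therefore the corresponding component of $\log S^\varphi$ is
\begin{equation}\label{eq:leibniz}
N^\omega=\sum_{j=1}^n1\otimes\dots\otimes N_j^\omega\otimes\dots\otimes1 .
\end{equation}
Moreover, $\tau S^\varphi\tau=S^{\varphi+2\pi}$ and $\tau N^{(a,\varphi)}\tau=N^{(a,\varphi+2\pi)}$.

Let $\cU_D$ be the sum of the nonzero spaces $\cV(\bE)$ for which
\begin{equation}\label{eq:U}
E_1+\dots+E_n\in D,\qquad \dist\big(E_j,T_j\cup\{e_j\}\big)\le\diam D\quad(1\le j\le n).
\end{equation}
Let $\Omega_D$ be the set of weights of these $\bE$. For vectors with weights in $D$, we define $S_D^\varphi$ and $N_D^\omega$ by applying $S^\varphi$ and $N^\omega$ and then discarding all components with weight outside $D$.

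\begin{lem}\label{lem:finite}
The space $\cU_D$ is finite dimensional and $\Omega_D$ is finite. The space $\cU_D$ contains $v_w^0$ for $w\in D$, and it is stable under $\tau$ and all $S_D^\varphi$. The operator $S_D^\varphi$ is unipotent on $\cU_D$, and $\log S_D^\varphi=\sum_aN_D^{(a,\varphi)}$.
\end{lem}

\begin{proof}
The first statement holds because the $\Sigma_j$ are closed and discrete. If $v^0_\bE\neq0$ has weight $w\in D$, then the numbers $E_j-e_j$ are nonnegative and have sum $w-e\le\diam D$. The operator $S_D^\varphi$ changes an entry $E_j$ only if $E_j\in T_j$. All entries move in the same direction, and the total displacement is at most $\diam D$. So \eqref{eq:U} is preserved. Finally, a ray which has left the convex set $D$ does not return to it. Hence truncation commutes with taking powers of $S^\varphi-1$.
\end{proof}

\subsection{Turning the cuts}

\begin{pro}\label{pro:turn}
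Let $\varphi\in\R$. For all sufficiently small $\eps>0$ the following holds. If $v\in\cU_D$ has weight $w$, and $\theta_\pm$ are generic with $\varphi-\eps<\theta_-<\varphi<\theta_+<\varphi+\eps$, then
\[
\Psi_v^{\theta_-}\equiv\Psi^{\theta_+}_{S_D^\varphi v}\quad\text{on }D\setminus\big(w+Q(\varphi,\eps)\big).
\]
\end{pro}

\begin{proof}
Since $\cU_D$ is finite dimensional, it suffices to treat a single $v=h_1\otimes\dots\otimes h_n\in\cV(\bE)$. Fix $j$, and write $h=h_j$, $E=E_j$, $U=U(E,\varphi)$. Take $\eps$ so small that the points $E^0=E,E^1,\dots,E^p$ of $\Sigma_j$ in $U\cap(E+Q(\varphi,\eps))$ all lie on $L(E,\varphi)$.

Let $A$ be the part of $U$ strictly between $L(E,\theta_-)$ and $L(E,\theta_+)$, with the rays $L(E^k,\theta_+)$ removed. It is simply connected and does not meet $\Sigma_j$. Hence $m_h^{\theta_-}$ continues to $A$. By the jump formula for Cauchy integrals, $f_h^{\theta_-}$ continues from the right across $L(E,\theta_-)$, and its continuation to $A$ is $f_h^{\theta_-}-2\pi i\,m_h^{\theta_-}$. We obtain a holomorphic function on $U\setminus\bigcup_kL(E^k,\theta_+)$ which agrees with $f_h^{\theta_-}$ outside $E+Q(\varphi,\eps)$ and continues across the rays from both sides. Its symbol at $E$ is $h^0=h$. Its symbol at $E^k$ is $h^k$, because a path in $A$ passes to the right of the intermediate points. By Lemmas \ref{lem:symbol} and \ref{lem:cuts},
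\[
f_h^{\theta_-}-\sum_{k=0}^pf_{h^k}^{\theta_+}
\]
extends holomorphically from $U\setminus(E+Q(\varphi,\eps))$ to $U$.

Lemma \ref{lem:far} now gives $\Psi_v^{\theta_-}\equiv\Psi_{v'}^{\theta_+}$. Here $v'$ is the finite sum of the components $(S^\varphi v)_{\bE'}$ with $E_j'\in U(E_j,\varphi)$ for all $j$. These include all components with weight in $D$. Any other one has a weight $w'\in L(w,\varphi)$ outside $\overline D$, by \eqref{eq:boundary}. By convexity, $L(w',\varphi)$ misses $\overline D$. So does $L(w',\theta_+)$ if $\eps$ is small. The corresponding term is therefore holomorphic on $D$.
\end{proof}

Comparing with a fixed angle on the other side of $\varphi$, we also see the following. On the same set and modulo $\equiv$, the function $\Psi_v^\theta$ does not depend on the generic angle $\theta\in(\varphi-\eps,\varphi)$. Since $S_D^\varphi$ is invertible, the same is true for $\theta\in(\varphi,\varphi+\eps)$.

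\begin{pro}\label{pro:start}
For small $\eps>0$ and generic $\theta\in(-\eps,0)$,
\[
R\equiv\sum_{w\in\Omega_D}\Psi^\theta_{v_w^0}\quad\text{on }D\setminus\big(e+Q(0,\eps)\big).
\]
\end{pro}

\begin{proof}
Let $f_j$ be the Cauchy transform of the spectral measure of $H_j$ restricted to $[e_j,e_j+2\rho]$. By the spectral theorem, $R_j-f_j$ is holomorphic on $U_j=U(e_j,0)$, and $R\equiv f_1*\dots*f_n$. Take $\eps$ so small that the points $E^k$ of $\Sigma_j$ in $U_j\cap(e_j+Q(0,\eps))$ are real. Continue $f_j$ from the upper half-plane into the region between $L(e_j,\theta)$ and the real axis, cut along the rays $L(E^k,\theta)$. The resulting function has the symbol $v^0_{j,E^k}$ at $E^k$. By Lemma \ref{lem:cuts}, the difference $f_j-\sum_kf^\theta_{v^0_{j,E^k}}$ extends holomorphically to $U_j$. Apply Lemma \ref{lem:far}, and discard the terms with weight outside $D$ as in the previous proof.
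\end{proof}

\section{Extension to all sheets}\label{sec:cont}

\subsection{Crossing the walls}\label{sub:walls}
A \textit{wall} is a line through two points of $\Omega_D$. A point of $D\setminus\Omega_D$ is \textit{regular} if it lies on no wall. A \textit{configuration} at a regular point $u$ is a family $(\theta_w,v_w)_{w\in\Omega_D}$, where $\theta_w$ is a determination of $\arg(w-u)$ and $v_w\in\cU_D$ has weight $w$. We identify $(\theta_w+2\pi,v_w)$ with $(\theta_w,\tau v_w)$. The configuration \textit{represents} a germ $F$ at $u$ if
\begin{equation}\label{eq:rep}
F\equiv\sum_{w\in\Omega_D}\Psi_{v_w}^{\theta_w}\quad\text{near }u .
\end{equation}
All cuts in this formula point away from $u$. Here each $\theta_w$ is to be replaced by a generic angle close to it and different from it. The choice is immaterial by Proposition \ref{pro:turn}: the ray $L(w,\theta_w)$ contains no other point of $\Omega_D$, so $S_D^{\theta_w}v_w=v_w$.

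\begin{lem}\label{lem:wall}
A germ represented by a configuration continues analytically along every path in $D\setminus\Omega_D$. At regular points the continuation is again represented by a configuration, which is obtained by the following rules.
\begin{enumerate}
\item The angles $\theta_w$ vary continuously with $u$, and the $v_w$ are constant as long as $u$ meets no wall.
\item Suppose that $u$ crosses walls at $u_0$. For each ray $L(u_0,\varphi)$ meeting $\Omega_D$, take the angles $\theta_w$ of the points $w$ on it close to $\varphi$. The sum of the corresponding $v_w$ is replaced by its image under $S_D^\varphi$ if these angles increase through $\varphi$, and under $(S_D^\varphi)^{-1}$ if they decrease.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_0\in D\setminus\Omega_D$. Choose $\eps$ as in Proposition \ref{pro:turn} for the finitely many directions $\varphi_w=\arg(w-u_0)$. Choose a disc $B\subset D$ centered at $u_0$ with three properties: it meets only the walls through $u_0$; it misses the sectors $w+Q(\varphi_w,\eps)$; and $|\arg(w-u)-\varphi_w|<\eps$ for $u\in B$. At any regular $u\in B$, the right-hand side of \eqref{eq:rep} is holomorphic on all of $B$. Thus $F$ extends to $B$.

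Suppose that a ray $L(u_0,\varphi)$ contains several points $w\in\Omega_D$. Their angles $\theta_w$ are all smaller or all larger than $\varphi$, according to the side of the wall on which $u$ lies. If the ray contains only one point $w$, then $S_D^\varphi v_w=v_w$. Proposition \ref{pro:turn} therefore shows that the extension of $F$ is represented at every regular point of $B$, as described in (1) and (2). The disc $B$ does not depend on the configuration. Cover the path by finitely many such discs.
\end{proof}

By Proposition \ref{pro:start}, $R$ is represented by the vectors $v_w^0$, with small negative angles, at a regular point of $D$ slightly above the real axis and to the left of $e$. Call a configuration \textit{reachable} if it is obtained from this one by the rules of Lemma \ref{lem:wall}. Let $\cW_D\subset\cU_D$ be the span of all vectors $v_w$ of all reachable configurations, for all determinations of the angles.

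\begin{pro}\label{pro:W}
\begin{enumerate}
\item The branches of $R$ obtained by continuation in $D$ are holomorphic at the points of $D\setminus\Omega_D$. They have symbols at each $w\in\Omega_D$, and these span $\{[v_w];\ v\in\cW_D\}$.
\item The space $\cW_D$ is spanned by the vectors
\[
\tau^kN_D^{\omega_m}\cdots N_D^{\omega_1}v_w^0\qquad(k\in\{0,1\},\ m\ge0,\ w\in D).
\]
\end{enumerate}
\end{pro}

\begin{proof}
Take a reachable configuration at $u$ and fix $w\in\Omega_D$. Move $u$ along the segment towards $w$. It crosses no wall through $w$, so $v_w$ does not change. The cuts of the other terms in \eqref{eq:rep} miss the closed segment. By Lemma \ref{lem:symbol}, the resulting branch has the symbol $[v_w]$. By Lemma \ref{lem:wall}, every branch at $w$ arises in this way, since a path of continuation can be perturbed so as to avoid $\Omega_D$. This proves (1).

We claim that the graded space $\cW_D$ is stable under $S_D^\varphi$. Fix $w$. By induction, we may assume that $S_D^\varphi$ maps into $\cW_D$ those elements of $\cW_D$ whose weights lie on $L(w,\varphi)\setminus\{w\}$. Let $v_w$ belong to a reachable configuration. Move $u$ close to $w$ as above. Then move it along a small circle centered at $w$ until $\theta_w$ is slightly smaller than $\varphi$. The vector $v_w$ is unchanged, because $w$ is always the first point of $\Omega_D$ on its ray from $u$. Let $v'\in\cW_D$ be the sum of the vectors which are now attached to the other points of $L(w,\varphi)$. Letting $\theta_w$ pass $\varphi$, we find that $S_D^\varphi(v_w+v')\in\cW_D$. Since $S_D^\varphi v'\in\cW_D$, the claim follows.

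The inverse of $S_D^\varphi$ is a polynomial in $S_D^\varphi$. Hence $\cW_D$ is the smallest graded subspace which contains the $v_w^0$, $w\in D$, and is stable under $\tau$ and all $S_D^\varphi$. By Lemma \ref{lem:finite}, a graded subspace is stable under $S_D^\varphi$ if and only if it is stable under all $N_D^{(a,\varphi)}$. This proves (2).
\end{proof}

\subsection{Extension of the resolvent}
We now drop \eqref{eq:boundary}. Any $D$ is an increasing union of dilates $D'$ of $D$ about $e$ which satisfy this condition, and $\Omega_{D'}\subset\Omega_D$. Hence Proposition \ref{pro:W}(1) holds for every $D$, with $\cW_D$ defined by Proposition \ref{pro:W}(2).

\begin{thm}\label{thm:cont}
Let $H_1,\dots,H_n$ be admissible, and let $D$ be a bounded convex open set containing the bottom of the spectrum of $H$. Then $R$ continues analytically along every path in $D$ which avoids the finite set $\Omega_D$.

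Every branch of $R$ has a symbol at every $w\in\C$. This symbol is a finite linear combination, with integer coefficients, of products $[h_1\otimes\dots\otimes h_n]$, where $h_j$ is the symbol of a branch of $R_j$ at $E_j$ and $E_1+\dots+E_n=w$. Such a product gives rise to ramification only if some $E_j$ is a threshold, and to a logarithm only if at least two of them are.
\end{thm}

\begin{proof}
The continuation and the existence of symbols follow from Lemma \ref{lem:wall} and Proposition \ref{pro:W}. If $h$ is the symbol of a branch of $R_j$, then $2\pi i\,m_h^\varphi$ is a difference of two branches. So the additive group generated by the symbols of branches contains the $v_{j,E}^0$ and is preserved by $\tau$ and by the components of $(S_j^\varphi)^{\pm1}$. This gives the integrality. The last statement follows from the description of the spaces $\cV_j(E)$ in section \ref{sec:prelim}.
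\end{proof}

\subsection{The resonances}
Let $\cW$ be the union of all $\cW_D$. It is spanned by the vectors $\tau^kN^{\omega_m}\cdots N^{\omega_1}v_w^0$, and the symbols of $R$ at $w$ span $\{[v_w];\ v\in\cW\}$.

Many tuples $\bE$ can have the same weight, but their contributions cannot cancel each other. Indeed, by Lemma \ref{lem:eigen} the coefficients of $[v_\bE]$ lie in the joint generalized eigenspace of the commuting operators $H_1,\dots,H_n$ for the eigenvalue $\bE$. These spaces are linearly independent. Hence
\begin{equation}\label{eq:deg}
\deg[v]=\max_\bE\deg[v_\bE]\qquad(v\in\cV).
\end{equation}
It remains to show that every tuple contributes.

\begin{lem}\label{lem:generic}
Let $\bE$ have weight $w$, and suppose that $\delta_j(E_j)>-\infty$ for all $j$. Then there is $v\in\cW$ of weight $w$ such that $v_\bE=h_1\otimes\dots\otimes h_n$ with $\deg h_j=\delta_j(E_j)$ for all $j$.
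\end{lem}

\begin{proof}
Apply Proposition \ref{pro:W} to the single operator $H_j$. Since $\tau$ preserves degrees, there is a possibly empty product $W_j$ of operators $N_j^\omega$ such that $(W_jv_j^0)_{E_j}$ has degree $\delta_j(E_j)$. Let $\omega_1,\dots,\omega_m$ be the concatenation of the sequences of labels in $W_1,\dots,W_n$, each listed in the order of application. For $x\in\C^m$ put
\[
g_j(x)=\exp(x_mN_j^{\omega_m})\cdots\exp(x_1N_j^{\omega_1}),\qquad h_j(x)=\big(g_j(x)v_j^0\big)_{E_j}.
\]
The $N_j^\omega$ are nilpotent, so $h_j(x)$ is a polynomial in $x$ with values in $\cV_j(E_j)$. The coefficient of the product of the variables belonging to $W_j$ is $(W_jv_j^0)_{E_j}$. Therefore $\deg h_j(x)=\delta_j(E_j)$ outside a proper algebraic subset of $\C^m$. Choose $x$ outside all $n$ of these subsets. By \eqref{eq:leibniz},
\[
g(x):=\exp(x_mN^{\omega_m})\cdots\exp(x_1N^{\omega_1})=g_1(x)\otimes\dots\otimes g_n(x).
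\]
The vector $v=(g(x)v^0)_w$ belongs to $\cW$, and $v_\bE=h_1(x)\otimes\dots\otimes h_n(x)$.
\end{proof}

\begin{thm}\label{thm:order}
Let $H_1,\dots,H_n$ be admissible. Then, for every $w\in\C$,
\[
\delta(w)=\sup\big\{\delta_1(E_1)+\dots+\delta_n(E_n);\ E_1+\dots+E_n=w\big\}.
\]
In particular, the following hold.
\begin{enumerate}
\item Some branch of $R$ is singular at $w$ if and only if $w=E_1+\dots+E_n$, where for each $j$ some branch of $R_j$ is singular at $E_j$.
\item The resonances of $H$ are the sums $E_1+\dots+E_n$ with $\sum_j\delta_j(E_j)\ge0$. They include all sums of resonances of $H_1,\dots,H_n$, and there are no others if $\delta_j\le0$ everywhere for all $j$.
\end{enumerate}
\end{thm}

\begin{proof}
A tensor product of nonzero kernels is nonzero, so $\deg[h_1\otimes\dots\otimes h_n]=\sum_j\deg h_j$. The inequality $\le$ now follows from Theorem \ref{thm:cont}. The inequality $\ge$ follows from Lemma \ref{lem:generic} and \eqref{eq:deg}.
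\end{proof}

\section{The residue operators}\label{sec:res}

Let $v\in\cV$. By Lemma \ref{lem:eigen}, for each $\bE$ there is a polynomial $p$ such that
\[
[v_\bE]_0=p(H_1,\dots,H_n)[v]_0=[v]_0\,p(H_1,\dots,H_n).
\]
Hence $\Ran[v]_0=\bigoplus_\bE\Ran[v_\bE]_0$, and
\begin{equation}\label{eq:split}
V(w)=\bigoplus_{E_1+\dots+E_n=w}V(\bE),\qquad V(\bE)=\sum_{v\in\cW}\Ran[v_\bE]_0 .
\end{equation}
This is the decomposition of $V(w)$ into joint generalized eigenspaces of $H_1,\dots,H_n$. Replacing $\cW$ by $\cW_D$, we obtain the subspace $V_D(\bE)$ of the resonant states which are reached by continuation inside $D$.

In this section we assume that the residue operators of all $H_j$ have finite rank. If $T_j$ has at most one point, we subtract a constant from $H_j$ and take $T_j=\{0\}$.

\begin{lem}\label{lem:one}
Suppose that $T_j=\{0\}$. Let $P_E$ be the orthogonal projection onto the $L^2$-kernel of $H_j-E$.
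\begin{enumerate}
\item We have $\delta_j(0)\le0$. The constant term of $v^0_{j,0}$ is $P_0$, and $V_j(0)=\Ran P_0$.
\item We have $N_j^\omega N_j^{\omega'}=0$ and $N_j^{(a,\varphi+2\pi)}=-N_j^{(a,\varphi)}$.
\item Let $E=ae^{i\varphi}\ne0$ and $r_{j,E}=N_j^{(a,\varphi)}v^0_{j,0}$. Then $v^0_{j,E}=P_E$, and the constant term of $v^0_{j,E}+i\,r_{j,E}$ has range $V_j(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $E$, the spectral theorem gives $(E-u)R_j(u)\to P_E$ strongly as $u\to E$ vertically. So the symbols at $E$ from the upper and from the lower half-plane have degree at most $0$ and constant term $P_E$. There is only one point of the Riemann surface above $0$, and (1) follows. The operator $S_j^\varphi-1$ kills polynomials and produces only polynomials. Hence it equals $\log S_j^\varphi$ and anticommutes with $\tau$. This gives (2).

There are two branches at $E\ne0$. One has the symbol $v^0_{j,E}=P_E$; let $h$ be the symbol of the other. By \eqref{eq:jump}, $r_{j,E}=\pm(h-P_E)$. So $V_j(E)=\Ran P_E+\Ran B$, where $B$ is the constant term of $r_{j,E}$. If $E\notin\R$, then $P_E=0$. If $E>0$, then $h=P_E$ and $B=0$. In both cases (3) follows.

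Let $E<0$. As a function of $z=\sqrt u$, the kernel of $R_j$ is Hermitian far up on the imaginary axis, and hence on the whole axis away from the poles. So $B$ is Hermitian. If $(P_E+iB)f=0$, then $\langle P_Ef,f\rangle=0$, and therefore $P_Ef=0=Bf$. Thus the null space of $P_E+iB$ in $C_c^\infty(M_j)$ is the annihilator of $V_j(E)$. Its rank is then $\dim V_j(E)$, which proves (3).
\end{proof}

\begin{thm}\label{thm:res}
Let $H_1,\dots,H_n$ be admissible, with residue operators of finite rank.
\begin{enumerate}
\item If $E_j\notin T_j$ for all $j$, then $V(\bE)\subset V_1(E_1)\otimes\dots\otimes V_n(E_n)$, and $V(\bE)\neq0$ whenever the right-hand side is nonzero.
\item Suppose that $T_j=\{0\}$ for all $j$. Then
\begin{equation}\label{eq:VE}
V(\bE)=V_1(E_1)\otimes\dots\otimes V_n(E_n),
\end{equation}
except possibly when at least two entries of $\bE$ are $0$ and $\delta_j(E_j)>0$ for some $j$.
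\end{enumerate}
In the situation of \textup{(2)}, suppose that $n=2$, or that the poles of the $R_j$ above $\C\setminus\{0\}$ are simple. Then \eqref{eq:kunneth} holds for all $w\in\C$, and every residue operator of $H$ has finite rank.
\end{thm}

\begin{proof}
Let $h_j\in\cV_j(E_j)$. For the tuples under consideration, the constant term of $[h_1\otimes\dots\otimes h_n]$ is $h_{1,0}\otimes\dots\otimes h_{n,0}$. Indeed, either all $h_j$ have degree at most $0$, or all but one are polynomials and the remaining one contains no negative integer power of $t$. This gives the inclusions $\subset$. The nonvanishing in (1) follows from Lemmas \ref{lem:generic} and \ref{lem:eigen}.

For (2), choose one label $\omega=(a,\varphi)$ for each distinct nonzero value $ae^{i\varphi}$ among the $E_j$. Let $N$ be the sum of the corresponding $N^\omega$, and put $r_{j,0}=0$. By \eqref{eq:leibniz} and Lemma \ref{lem:one}(2),
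\begin{equation}\label{eq:exp}
\big(\exp(iN)v^0\big)_\bE=\bigotimes_{j=1}^n\big(v^0_{j,E_j}+i\,r_{j,E_j}\big).
\end{equation}
This is the $\bE$-component of an element of $\cW$. By Lemma \ref{lem:one}, the constant term of the associated symbol has range $\bigotimes_jV_j(E_j)$. This proves \eqref{eq:VE}.

Under the last hypothesis there are no exceptional tuples, because $\delta_j(0)\le0$. Each branch involves only finitely many tuples, so its residue operator has finite rank.
\end{proof}

One can also decide in which domains a given resonance is seen.

\begin{pro}\label{pro:visible}
Suppose that $T_j=\{0\}$ for all $j$ and that $0\in D$. Let each $E_j$ be a nonzero resonance of $H_j$.
\begin{enumerate}
\item If $\sum_{j\in J}E_j\in D$ for every subset $J$ of $\{1,\dots,n\}$, then $V_D(\bE)=V(\bE)$.
\item Suppose that no $E_j$ is an $L^2$-eigenvalue of $H_j$. If the $E_j$ can be ordered so that all their partial sums lie in $D$, then $V_D(\bE)=V(\bE)$. Otherwise $V_D(\bE)=0$.
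\end{enumerate}
\end{pro}

\begin{proof}
The contributions to \eqref{eq:exp} pass only through tuples whose $j$-th entry is $0$ or $E_j$ for each $j$. Under the assumption of (1), they are not affected by truncation to $D$.

In (2) we have $v^0_{j,E_j}=0$ for all $j$. To contribute to the $\bE$-component of $N_D^{\omega_m}\cdots N_D^{\omega_1}v_w^0$, each tensor factor must start at $0$ and be moved exactly once. So this component vanishes unless $w=0$, $m=n$, the shifts given by $\omega_1,\dots,\omega_n$ are the $E_j$ in some order, and the partial sums lie in $D$. In that case, by Lemma \ref{lem:one}(2), we may assume up to a sign that equal shifts have equal labels. The component is then a positive integer multiple of $\bigotimes_jr_{j,E_j}$. Now use Proposition \ref{pro:W}(2) and Lemma \ref{lem:one}(3).
\end{proof}

\begin{cor}\label{cor:count}
Suppose that $T_j=\{0\}$ for all $j$. Put $D_r=\{u;\ |u|<r^2\}$ and
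\[
\mathcal N_j(r)=\sum_{0<|E|<r^2}\dim V_j(E),\qquad
\mathcal N(r)=\sum_{\bE\in(\C\setminus\{0\})^n}\dim V_{D_r}(\bE).
\]
Then, for large $r$,
\[
\prod_{j=1}^n\mathcal N_j(r/\sqrt n)\le\mathcal N(r)\le\prod_{j=1}^n\mathcal N_j(2r).
\]
If the $M_j$ are non-elementary convex cocompact hyperbolic surfaces of infinite area and $H_j=\Delta_j-\frac14$, then $\mathcal N(r)\asymp r^{\dim M}$.
\end{cor}

\begin{proof}
The lower bound follows from Proposition \ref{pro:visible}(1) and \eqref{eq:VE}. If $V_{D_r}(\bE)\ne0$, then $|E_j|\le2r^2+|e_j|<4r^2$ by \eqref{eq:U}, which gives the upper bound. For the surfaces in question, $\mathcal N_j(r)\asymp r^2$ by Guillop\'e and Zworski \cite{GZ95,GZ97}.
\end{proof}

\section{Locally symmetric spaces and other examples}\label{sec:ex}

\subsection{Symmetric factors}
Let $M_j$ be a rank-one symmetric space of the noncompact type, and let $H_j$ be its Laplacian, shifted so that $e_j=0$. By \cite[Theorem 3.8]{HP09}, $R_j$ is entire in $z=\sqrt u$ if $M_j$ is a real hyperbolic space of odd dimension. Otherwise its poles are simple and lie at the points $z=-iL_{j,k}$, $k\in\Z_{\ge0}$, where the $L_{j,k}>0$ form an arithmetic progression. The ranges of the residues are the finite-dimensional irreducible spherical representations. In both cases $\delta_j(0)\le-\frac32$.

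By Theorems \ref{thm:order} and \ref{thm:res}, the product has no resonances if some factor is an odd-dimensional real hyperbolic space. Otherwise its resonances are the numbers $-\sum_jL_{j,k_j}^2$, and its resonant states are given by \eqref{eq:kunneth}. At all other points $\delta\le-\frac32$, so the branches remain bounded there. For $n=2$ this is the description obtained in \cite{HPP17a}.

\subsection{Convex cocompact quotients}
Let $\X$ be a symmetric space of the noncompact type, and let $G$ be the identity component of its isometry group. A discrete subgroup of $G$ is \textit{convex cocompact} if it acts cocompactly on a nonempty closed convex subset of $\X$.

\begin{cor}\label{cor:cc}
Suppose that no de Rham factor of $\X$ is the octonionic hyperbolic plane. Let $\Lambda\subset G$ be discrete, torsion-free, Zariski dense and convex cocompact. Then $\Lambda\backslash\X$ is the quotient, by a finite group $\Phi$ of isometries, of a product $M$ of manifolds whose Laplacians are admissible with at most one threshold. For each $D$, the resolvent of the Laplacian of $\Lambda\backslash\X$ continues along all paths in $D\setminus\Omega_D$. All its branches have symbols, and its space of resonant states at $w$ is the space $V(w)^\Phi$ of $\Phi$-invariant resonant states of $M$.
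\end{cor}

\begin{proof}
Write $\X=\prod\X_i$ and $G=\prod G_i$ for the de Rham decomposition. By \cite[Theorem 1.1]{KL06}, a nonempty closed convex set invariant under a Zariski dense subgroup contains a product $C=\prod C_i$ of nonempty closed convex invariant sets, with $C_i=\X_i$ if $\X_i$ has rank at least two. So $\Lambda$ acts cocompactly on such a product. Let $1,\dots,k$ be the indices with $C_i\ne\X_i$, and let $G_0$ be the product of the remaining $G_i$. For $1\le i\le k$, the projection $\Lambda_i$ of $\Lambda$ to the simple group $G_i$ is Zariski dense and not dense. Hence it is discrete, and it acts cocompactly on $C_i$.

The group $G_0\times\Lambda_1\times\dots\times\Lambda_k$ acts properly on $C$, so $\Lambda$ is cocompact in it. Since $G_0$ is open in this group, $\Lambda\cap G_0$ is a cocompact lattice in $G_0$. Its normalizer $\Lambda_0$ in $G_0$ is discrete, by Borel's density theorem. Thus $\Lambda$ has finite index in $\Lambda_0\times\dots\times\Lambda_k$, and $\prod_{i=0}^k(\Lambda\cap G_i)$ is a normal subgroup of finite index in $\Lambda$. The corresponding cover $M$ is the product of a closed manifold and of convex cocompact rank-one quotients. By Remark \ref{rem:examples}, Theorem \ref{thm:cont} applies to $M$.

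The resolvent of $\Phi\backslash M$ is the restriction of $R$ to $\Phi$-invariant functions, and all branches of $R$ commute with $\Phi$. Averaging over $\Phi$ gives the statement on resonant states.
\end{proof}

\subsection{Hyperbolic cylinders}
Let $C_\ell=\R\times(\R/\ell\Z)$ carry the metric $dr^2+\cosh^2r\,dy^2$. We recall the poles of the resolvent of $\Delta-\frac14$ from \cite[Appendix]{GZ95} and \cite[\S5.1]{Bor16}. On the $m$-th Fourier mode this operator is equivalent to $-\partial_r^2+(\frac14+a^2)\cosh^{-2}r$, where $a=2\pi m/\ell$. The poles of the resolvent of the mode, with their orders, are those of $\Gamma(\frac12+ia-iz)\Gamma(\frac12-ia-iz)$, where $u=z^2$. Hence the resonances of $C_\ell$ are
\[
E=\Big(\frac{2\pi m}{\ell}-i\big(k+\tfrac12\big)\Big)^2\qquad(m\in\Z,\ k\in\Z_{\ge0}).
\]
The poles with $m=0$ are double. In particular, $E=-\frac14$ has order $1$.

\begin{cor}\label{cor:dense}
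For a dense $G_\delta$ set of pairs $(\ell_1,\ell_2)\in(0,\infty)^2$, the resonances of the Laplacian of $C_{\ell_1}\times C_{\ell_2}$ are dense in $\C$.
\end{cor}

\begin{proof}
Let $B$ be an open disc with center $w$. Let $O_B$ be the set of pairs $(\ell_1,\ell_2)$ for which $B$ contains the sum of a resonance of $C_{\ell_1}$ and a resonance of $C_{\ell_2}$. This set is open. For large $y\in\frac12+\Z$, the equation $(x_1-iy)^2+(x_2-iy)^2=w$ for real $x_1,x_2$ reads
\[
x_1+x_2=-\frac{\Im w}{2y},\qquad x_1^2+x_2^2=2y^2+\Re w .
\]
It has a solution with $|x_1|,|x_2|\to\infty$ as $y\to\infty$. Changing a given $\ell_j$ by at most $2\pi/|x_j|$, we can arrange that $x_j\in(2\pi/\ell_j)\Z$. So $O_B$ is dense. Let $B$ run through a countable basis of discs, and apply Baire's theorem and Theorem \ref{thm:order}(2).
\end{proof}

Thus the sets $\Omega_D$ in Theorem \ref{thm:cont} cannot in general be replaced by one discrete subset of $\C$.

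\begin{rem}\label{rem:exception}
The exception in Theorem \ref{thm:res}(2) cannot be removed. On the real hyperbolic space $\mathbb H^3$, the kernel of $(\Delta-1-z^2)^{-1}$ is $e^{izd}/(4\pi\sinh d)$, where $d$ is the distance. So this space has no resonances, and its threshold has order $-\frac32$. Consider
\[
M=C_\ell\times C_\ell\times C_\ell\times\mathbb H^3\times\mathbb H^3,\qquad \bE=\big(-\tfrac14,-\tfrac14,-\tfrac14,0,0\big).
\]
Then $\sum_j\delta_j(E_j)=0$, and Lemma \ref{lem:generic} gives $v\in\cW$ with $\deg[v_\bE]=0$. Hence $V(\bE)\ne0$, whereas the right-hand side of \eqref{eq:VE} is zero. In particular, $M$ has resonances although two of its factors have none.
\end{rem}

\begin{thebibliography}{HPP17b}

\bibitem[Bor16]{Bor16} D. Borthwick, \textit{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Birkh\"auser, 2016.

\bibitem[BO12]{BO12} U. Bunke and M. Olbrich, Towards the trace formula for convex-cocompact groups, in \textit{Global differential geometry}, Springer Proc. Math. 17, 2012.

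\bibitem[CNP93]{CNP93} B. Candelpergher, J.-C. Nosmas and F. Pham, \textit{Approche de la r\'esurgence}, Hermann, 1993.

\bibitem[Ec81]{Ec81} J. \'Ecalle, \textit{Les fonctions r\'esurgentes}, Tome I, Publ. Math. d'Orsay, 1981.

\bibitem[Gui05]{Gui05} C. Guillarmou, Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds, \textit{Duke Math. J.} 129 (2005).

\bibitem[GM12]{GM12} C. Guillarmou and R. Mazzeo, Resolvent of the Laplacian on geometrically finite hyperbolic manifolds, \textit{Invent. Math.} 187 (2012).

\bibitem[GZ95]{GZ95} L. Guillop\'e and M. Zworski, Upper bounds on the number of resonances for non-compact Riemann surfaces, \textit{J. Funct. Anal.} 129 (1995).

\bibitem[GZ97]{GZ97} L. Guillop\'e and M. Zworski, Scattering asymptotics for Riemann surfaces, \textit{Ann. of Math.} 145 (1997).

\bibitem[HP09]{HP09} J. Hilgert and A. Pasquale, Resonances and residue operators for symmetric spaces of rank one, \textit{J. Math. Pures Appl.} 91 (2009).

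\bibitem[HPP16]{HPP16} J. Hilgert, A. Pasquale and T. Przebinda, Resonances for the Laplacian: the cases $BC_2$ and $C_2$ (except $\mathrm{SO}_0(p,2)$ with $p>2$ odd), in \textit{Geometric methods in physics}, Birkh\"auser, 2016; arXiv:1511.00488.

\bibitem[HPP17a]{HPP17a} J. Hilgert, A. Pasquale and T. Przebinda, Resonances for the Laplacian on products of two rank one Riemannian symmetric spaces, \textit{J. Funct. Anal.} 272 (2017); arXiv:1508.07032.

\bibitem[HPP17b]{HPP17b} J. Hilgert, A. Pasquale and T. Przebinda, Resonances for the Laplacian on Riemannian symmetric spaces: the case of $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$, \textit{Represent. Theory} 21 (2017).

\bibitem[KS25]{KS25} M. Kapranov and Y. Soibelman, Resurgence and perverse sheaves, arXiv:2512.22718.

\bibitem[KL06]{KL06} B. Kleiner and B. Leeb, Rigidity of invariant convex sets in symmetric spaces, \textit{Invent. Math.} 163 (2006).

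\bibitem[MM87]{MM87} R. Mazzeo and R. Melrose, Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature, \textit{J. Funct. Anal.} 75 (1987).

\bibitem[MV02]{MV02} R. Mazzeo and A. Vasy, Resolvents and Martin boundaries of product spaces, \textit{Geom. Funct. Anal.} 12 (2002).

\bibitem[MV05]{MV05} R. Mazzeo and A. Vasy, Analytic continuation of the resolvent of the Laplacian on symmetric spaces of noncompact type, \textit{J. Funct. Anal.} 228 (2005).

\bibitem[Sau14]{Sau14} D. Sauzin, Introduction to 1-summability and resurgence, arXiv:1405.0356.

\bibitem[Str05]{Str05} A. Strohmaier, Analytic continuation of resolvent kernels on noncompact symmetric spaces, \textit{Math. Z.} 250 (2005).

\bibitem[Va17]{Va17} A. Vasy, Analytic continuation and high energy estimates for the resolvent of the Laplacian on forms on asymptotically hyperbolic spaces, \textit{Adv. Math.} 306 (2017).

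\end{thebibliography}

\end{document}
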